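\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the one-third bound\\ for the Maker--Breaker degree game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen and Yang proved that, on a hypergraph of fixed rank $r$ and large minimum degree $d$, Breaker can claim at least $d/(r+1)-\sqrt{d\log d}$ edges at every vertex. We give a short, self-contained proof based on the recurrence for the matching polynomial. It also removes the logarithm: Breaker can claim at least $d/(r+1)-2\sqrt d$ edges at every vertex, for all $r$ and $d$. For graphs the bound is $d/3-\sqrt d$.
\end{abstract}

\section{Introduction}

Maker and Breaker alternately claim unclaimed edges of a finite hypergraph $H$, with Maker moving first, until none remain. Let $\delta_{\mathrm B}(H)$ be the largest integer $q$ such that Breaker can guarantee to own at least $q$ edges at every vertex. The \emph{rank} of $H$ is the largest size of an edge.

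\paragraph{Previous results.}
For a graph of minimum degree $d$, a folklore pairing strategy gives $\delta_{\mathrm B}\ge\lfloor d/4\rfloor$, and Beck \cite[Open Problem 16.1]{Beck} asked whether the constant $1/4$ can be improved. The discrepancy theorem of Alon, Krivelevich, Spencer and Szab\'o \cite{AKSS} gives $d/2-O(\sqrt{d\log n})$, which depends on the number $n$ of vertices. Gy\H{o}rffy \cite{Gy} obtained $\lfloor d/3\rfloor$ for hypercubes and some other special graphs. The best general bound is due to Chen, Chen and Yang \cite{CCY}. They proved that for each $r\ge2$ there is a $d_0(r)$ such that every $H$ of rank $r$ and minimum degree $d\ge d_0(r)$ satisfies
\begin{equation}\label{eq:ccy}
\delta_{\mathrm B}(H)\ge \frac d{r+1}-\sqrt{d\log d}.
\end{equation}
To our knowledge, theirs is the only previous proof of \eqref{eq:ccy}.

\paragraph{What is new.}
We give a simpler proof, and it yields a stronger statement.

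\begin{theorem}\label{thm:main}
Let $r\ge2$ and $d\ge1$, and let $H$ be a finite hypergraph of rank at most $r$ and minimum degree at least $d$. Breaker has a deterministic strategy that gives him, at every vertex $v$, at least
\[
\frac{\deg(v)}{r+1}\left(1-\frac{2r-1}{\sqrt d}\right)
\]
edges. In particular,
\begin{equation}\label{eq:new}
\delta_{\mathrm B}(H)\ \ge\ \frac{d-(2r-1)\sqrt d}{r+1}\ \ge\ \frac d{r+1}-2\sqrt d .
\end{equation}
\end{theorem}

Since $\log 55>4$, this implies \eqref{eq:ccy} with $d_0(r)=55$ for every $r$. For graphs it gives $\delta_{\mathrm B}\ge d/3-\sqrt d$.

Here is the strategy for a $d$-regular graph. Every vertex starts with $2\sqrt d$ units of money. When Maker claims an edge, one endpoint pays one unit to the other, and Breaker replies at the endpoint that was paid. As long as no vertex goes broke, Breaker has answered about half of Maker's moves at each vertex, or more. So he ends with at least about a third of the edges there. The matching polynomial tells him who should pay.

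We keep two ideas from earlier work. Replying at one vertex of Maker's edge was suggested by Szab\'o (see \cite{Surplus}). Choosing that vertex so that a family of alternating sums stays positive is the idea of \cite{CCY}. There the sums are independence polynomials, evaluated at exponential ``risks''. That proof needs rules for freezing vertices, a relative-entropy estimate with tuned parameters, a monotonicity lemma for ratios of independence polynomials, and a description of the Shearer region along cliques. We instead evaluate the matching polynomial directly at the vertices' balances, and none of these steps is needed. The proof consists of two short lemmas and a count, and uses no result from the literature.

\section{Betting without going broke}

Let $V$ be a finite set. A \emph{state} assigns a real \emph{balance} $t_v$ to each $v\in V$, and a \emph{budget} $w_{uv}\ge0$ to each unordered pair of distinct $u,v\in V$. For $S\subseteq V$, the \emph{matching polynomial} is
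\[
\mu(S)=\sum_M\ \prod_{uv\in M}(-w_{uv})\prod_{v\in S\setminus\bigcup M}t_v ,
\]
where $M$ runs over all matchings in $S$, that is, all sets of disjoint pairs from $S$, including the empty set. Thus $\mu(\varnothing)=1$, $\mu(\{v\})=t_v$ and $\mu(\{u,v\})=t_ut_v-w_{uv}$. Write $S+v$ and $S-u$ for adding and deleting an element. Sorting the matchings by the partner of $v$, if any, gives
\begin{equation}\label{eq:rec}
\mu(S+v)=t_v\,\mu(S)-\sum_{u\in S}w_{uv}\,\mu(S-u)\qquad(v\notin S).
\end{equation}
Call a state \emph{good} if $\mu(S)>0$ for every $S\subseteq V$. In a good state all balances are positive.

\begin{lemma}\label{lem:start}
Let $c>0$. If $t_v\ge c+\frac1c\sum_{u\ne v}w_{uv}$ for every $v$, then the state is good.
\end{lemma}

\begin{proof}
We show by induction on $|S|$ that $\mu(S+v)\ge c\,\mu(S)>0$ for all $v\notin S$. By the induction hypothesis, or trivially if $S=\varnothing$, we have $\mu(S)>0$ and $\mu(S-u)\le\mu(S)/c$ for all $u\in S$. So \eqref{eq:rec} gives
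\[
\mu(S+v)\ge\Bigl(t_v-\frac1c\sum_{u\in S}w_{uv}\Bigr)\mu(S)\ge c\,\mu(S).\qedhere
\]
\end{proof}

In a \emph{bet} between distinct vertices $u$ and $v$, the vertex $u$ stakes some $a>0$ and $v$ stakes some $b>0$. The loser pays its stake to the winner. Whoever wins, the budget $w_{uv}$ decreases by $ab$. The bet is \emph{allowed} if $w_{uv}\ge ab$ beforehand.

\begin{lemma}\label{lem:bet}
In a good state, the winner of any allowed bet can be chosen so that the resulting state is good.
\end{lemma}

\begin{proof}
Each of $u,v$ is unmatched, matched to the other, or matched elsewhere. Sorting the matchings in $V$ accordingly gives
\[
\mu(V)=(t_ut_v-w_{uv})Z+t_uX+t_vY+C,
\]
where $Z=\mu(V-u-v)>0$, and none of $X,Y,Z,C$ involves $t_u$, $t_v$ or $w_{uv}$. The number
\[
K=(t_v-t_u+a-b)Z+X-Y
\]
changes sign when the roles of $(u,a,X)$ and $(v,b,Y)$ are exchanged. So we may assume that $K\ge0$, and we let $u$ win.

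Settle the bet gradually: at time $s\in[0,1]$, replace $t_u$, $t_v$, $w_{uv}$ by
\[
t_u+sb,\qquad t_v-sb,\qquad w_{uv}-sab.
\]
The budgets stay nonnegative. Write $\mu_s$ for the matching polynomial at time $s$. Substituting gives
\begin{equation}\label{eq:top}
\mu_s(V)=\mu(V)+sbK+s(1-s)b^2Z>0.
\end{equation}

Suppose that the state at time $1$ is not good. By continuity, there is a time $s$ at which $\min_{S\subseteq V}\mu_s(S)=0$. Take a largest $S$ with $\mu_s(S)=0$. By \eqref{eq:top} there is a vertex $x\notin S$, and $\mu_s(S+x)>0$ by the choice of $S$. But in the expansion \eqref{eq:rec} of $\mu_s(S+x)$, the first term is zero and every subtracted term is nonnegative. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\paragraph{The initial state.}
Breaker maintains a state on the vertex set of $H$, starting from
\[
t_v=\frac{2(r-1)\deg(v)}{\sqrt d},\qquad
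w_{uv}=(r-1)\cdot\#\{\text{edges containing both $u$ and $v$}\}.
\]
Put $c=(r-1)\sqrt d$. Since $\deg(v)\ge d$ and $\sum_{u\neq v}w_{uv}\le(r-1)^2\deg(v)$, both $c$ and $\frac1c\sum_{u\ne v}w_{uv}$ are at most $t_v/2$. By Lemma~\ref{lem:start}, this state is good.

\paragraph{The strategy.}
When Maker claims an edge $e=\{v_1,\dots,v_k\}$, Breaker runs a knockout tournament on its vertices. The first champion is $v_1$. For $i=1,\dots,k-1$, the current champion stakes $i$ in a bet against $v_{i+1}$, which stakes $1$, and the winner becomes the champion. (For a graph this is a single bet of one unit.)

Each edge gives rise to at most one tournament. In it, each pair of its vertices meets at most once, and this uses at most $r-1$ of the pair's budget. Hence all bets are allowed. Breaker chooses their winners by Lemma~\ref{lem:bet}, so the state is always good.

By induction on $i$, after $i$ bets the champion has gained $i$ units in this tournament, and each other vertex among $v_1,\dots,v_{i+1}$ has lost one. So the net effect of the tournament is:
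\begin{center}
\emph{every vertex of $e$ pays one unit, and the final champion collects all $k\le r$ units.}
\end{center}
Breaker now claims an unclaimed edge containing the final champion. If there is none (or if $e$ is empty), he claims any remaining edge. All free choices are made according to fixed orderings.

\paragraph{The count.}
Fix a vertex $v$, and suppose that Maker and Breaker end with $m$ and $q$ edges at $v$, so that $m+q=\deg(v)$. If $m=0$ there is nothing to prove. Otherwise, consider the moment just before Maker claims her last edge at $v$. So far $v$ has played in $m-1$ tournaments. Whenever it was the final champion, Breaker claimed an edge at $v$: one was available, since Maker's last edge at $v$ was still unclaimed. Thus $v$ has won at most $q$ tournaments. Its balance is positive, so
\[
\frac{2(r-1)\deg(v)}{\sqrt d}-(m-1)+rq>0.
\]
Substituting $m=\deg(v)-q$ and using $1\le\deg(v)/\sqrt d$, we get
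\[
(r+1)q>\deg(v)-1-\frac{2(r-1)\deg(v)}{\sqrt d}\ge\deg(v)\left(1-\frac{2r-1}{\sqrt d}\right).
\]
This is the first assertion. If $\sqrt d\ge2r-1$, then \eqref{eq:new} follows from $\deg(v)\ge d$. Otherwise the bounds in \eqref{eq:new} are negative and hold trivially. \qed

\section{Motivation and credits}

The matching polynomial is what Szab\'o's random replies lead to. Let $H$ be a graph, and let $w_{uv}$ be $1$ on the edges that Maker has not claimed and $0$ elsewhere. Settle a one-unit bet on each such edge by an independent fair coin, and let $T_v$ be the resulting balance of $v$. Then
\[
\mu(S)=\mathbb E\prod_{v\in S}T_v .
\]
Indeed, in the expanded product, a term containing some coin exactly once has mean zero, while a coin occurring twice contributes the factor $-1$. So Lemma~\ref{lem:bet} is the method of conditional expectations, applied to the product of all the balances.

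Lemma~\ref{lem:start} is the classical induction by which Heilmann and Lieb \cite{HL} bounded the roots of the matching polynomial. Preserving such a bound through a sequence of choices is in the spirit of the interlacing families of Marcus, Spielman and Srivastava \cite{MSS}, although we need neither interlacing nor real-rootedness. The continuity step in Lemma~\ref{lem:bet} parallels a standard argument for independence polynomials; see Scott and Sokal \cite{SS}. The knockout tournament is a deterministic form of the pivotal method of Deville and Till\'e \cite{DT}. A reduction of fair selection from hyperedges to pairs also appears in the work of Ajtai et al.\ \cite{AANRSW} on carpooling.

\begin{thebibliography}{99}

\bibitem{AANRSW}
M. Ajtai, J. Aspnes, M. Naor, Y. Rabani, L. J. Schulman and O. Waarts,
Fairness in scheduling,
\emph{J. Algorithms} 29 (1998), 306--357.

\bibitem{AKSS}
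N. Alon, M. Krivelevich, J. Spencer and T. Szab\'o,
Discrepancy games,
\emph{Electron. J. Combin.} 12 (2005), R51.

\bibitem{Beck}
J. Beck,
\emph{Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{Surplus}
J. Beck,
Surplus of graphs and the Lov\'asz local lemma,
in \emph{Building Bridges}, Bolyai Soc. Math. Stud. 19, Springer, 2008, 47--102.

\bibitem{CCY}
K. Chen, X. Chen and H. Yang,
A one-third bound for the Maker--Breaker degree game,
arXiv:2608.20644, 2026.

\bibitem{DT}
J.-C. Deville and Y. Till\'e,
Unequal probability sampling without replacement through a splitting method,
\emph{Biometrika} 85 (1998), 89--101.

\bibitem{Gy}
L. Gy\H{o}rffy,
Degree game for special regular graphs,
arXiv:2608.11007, 2026.

\bibitem{HL}
O. J. Heilmann and E. H. Lieb,
Theory of monomer-dimer systems,
\emph{Comm. Math. Phys.} 25 (1972), 190--232.

\bibitem{MSS}
A. W. Marcus, D. A. Spielman and N. Srivastava,
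Interlacing families I: Bipartite Ramanujan graphs of all degrees,
\emph{Ann. of Math.} 182 (2015), 307--325.

\bibitem{SS}
A. D. Scott and A. D. Sokal,
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,
\emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\end{thebibliography}
\end{document}
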